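# Exact Type IIB Superstring Backgrounds with Vanishing Invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every solution of type IIB supergravity whose metric has vanishing curvature invariants is shown to solve the string field equations to all orders in $\alpha'$, in a single covariant scheme. All NS-NS and Ramond-Ramond fields may be present, and no Killing vector is required. The only input from string theory is that the local corrections begin at order $\alpha'^3$. For the K-models in this class even that input is unnecessary, and the all-order solution is given in closed form. The class is the largest one on which all corrections of high degree vanish identically.

## 1. Introduction

Ramond-Ramond (R-R) fields are unavoidable in type IIB string theory, since S-duality rotates the NS-NS fields into them. They also make exact backgrounds hard to find, because they couple to spin fields on the worldsheet and the usual sigma model expansion is not available. One is left with the spacetime description. The massless fields obey the supergravity equations [2], corrected by a series in $\alpha'$ whose coefficients are mostly unknown.

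A few backgrounds solve the full equations whatever these coefficients are. For plane waves, no higher order term has the index structure needed to be non-zero [3]. The K-models are more general backgrounds with a covariantly constant null vector, a profile $K$ and two vector couplings $A_i,\bar A_i$. They are exact if one coupling vanishes, or if both field strengths are constant in the transverse directions. In general, however, the equation for $K$ is corrected at all orders [4].

Kumar and Sengupta [1], extending [5], applied $SL(2,R)$ to K-models and obtained exact type IIB backgrounds with R-R fields. They required transversally constant field strengths and a vanishing five-form, and asked whether more general K-models could be treated. Exactness was later shown for pp-waves with non-constant null fluxes, on the worldsheet in supersymmetric cases [6] and by a spacetime argument of Russo and Tseytlin [7].

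All these backgrounds have vanishing scalar invariants (VSI). Following [8], Coley, Fuster, Hervik and Pelavas [9] constructed VSI solutions of type IIB supergravity and argued by analogy with pp-waves that they are exact. For R-R fields they stated this as an expectation. The plane wave argument does not carry over, because higher order terms need not vanish on a VSI background. The extra conditions under which they do were found for four-dimensional vacuum metrics by Hervik, Pravda and Pravdová [10], and for gravity with one form field by Kuchynka and Ortaggio [11].

In this article we prove the exactness proposed in [9], with all R-R fields and with no extra condition. There are three results.

- Every K-model with flat transverse space and arbitrary null fluxes, including the five-form, solves any covariant corrected theory after an explicit local shift of $K$ (Theorem 1).
- In any such theory, one covariant redefinition of the metric removes all corrections of order $\alpha'^3$ and higher from all VSI solutions at once (Theorem 2). In type IIB string theory these solutions are therefore exact.
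- A solution that is insensitive to all corrections of high degree must be VSI (Theorem 3).

The idea of trading a contracted pair of derivatives for a d'Alembertian appears in [7] and [10]. What we add is a proof that this can always be done beyond six derivatives, for every pair of type IIB fields.

Section 2 treats the K-models. Section 3 treats the general VSI backgrounds, and Section 4 contains the conclusions.

## 2. String Backgrounds from General K-Models

We work in the Einstein frame. The fields are the metric, the scalar $\tau=\chi+ie^{-\phi}$, the NS-NS and R-R three-forms $H^a$ $(a=1,2)$, and the five-form $F_5$. The Einstein equation is

$$
R_{\mu\nu}=\frac{\partial_{(\mu}\tau\,\partial_{\nu)}\bar\tau}{2\tau_2^2}
+\frac14M_{ab}\Big(H^a_{\mu\rho\sigma}H^{b\,\rho\sigma}_{\nu}-\frac1{12}g_{\mu\nu}H^a_{\kappa\rho\sigma}H^{b\,\kappa\rho\sigma}\Big)
+\frac1{96}F_{\mu\rho_1\dots\rho_4}F_\nu{}^{\rho_1\dots\rho_4},
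\tag{1}
$$

where $\tau_2={\rm Im}\,\tau$ and $M_{ab}(\tau)$ is positive definite. We also have $F_5=*F_5$, $dH^a=0$ and $dF_5\propto H^1\wedge H^2$. The remaining equations set $d{*H^a}$ and $\Box\tau$ equal to terms quadratic in $d\tau,H^a,F_5$. We shall not need their coefficients.

Let $\Psi$ stand for any of the Riemann tensor, $d\chi$, $d\phi$, $H^a$ and $F_5$. A *covariant tensor* is a finite sum of terms, each of which is a smooth function of $\tau$ times a contraction of factors $\nabla^m\Psi$ with the metric and the Levi-Civita tensor $\epsilon$. The *degree* of a term is its number of factors. Its *dimension* is its number of derivatives, where the Riemann tensor counts two and the other $\Psi$ count one.

Each supergravity equation $\mathcal E^{(0)}=0$ is corrected to a formal series

$$
\mathcal E^{(0)}+\sum_{n\ge1}\alpha'^n\mathcal E^{(n)}=0 .
\tag{2}
$$

Here $\mathcal E^{(n)}$ is any covariant tensor of the same type as $\mathcal E^{(0)}$, with dimension larger by $2n$. In the Einstein equation it is a symmetric tensor of dimension $2n+2$. In all other equations it is a differential form, possibly a scalar, of dimension at least $2n+1$. No action is assumed. The functions of $\tau$ are arbitrary, so local terms from string loops and D-instantons are included.

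The general K-model with flat transverse space and null fluxes is

$$
\begin{aligned}
&ds^2=2\,du\,dv+K\,du^2+2W_i\,dx^idu+dx^idx^i,\\
&\tau=\tau(u),\qquad H^a=du\wedge f^a,\qquad F_5=du\wedge\omega .
\end{aligned}
\tag{3}
$$

The function $K$, the one-form $W$, the two-forms $f^a$ and the four-form $\omega$ depend on $u$ and on the eight $x^i$. The sigma model couplings enter as $W=A+\bar A$ and $f^1=\pm d(A-\bar A)$. If the metric is multiplied by $\Omega(u)^2$, the coordinates $\int\Omega^2du$ and $\Omega x^i$ restore the form (3). Hence (3) contains the backgrounds of [1].

On transverse forms we write $d$, $\delta$, $*$ and $\Delta=\partial_i\partial_i$ for the flat operators, and $\alpha\cdot\beta=\frac1{p!}\alpha_{i_1\dots i_p}\beta_{i_1\dots i_p}$. Put

$$
F=dW,\qquad f_A=(F,f^1,f^2),\qquad J_i=\tfrac12\partial_iK-\partial_uW_i,\qquad \mathcal D=2\partial_iJ_i .
$$

Then $R_{ui}\propto\partial_jF_{ji}$ and $R_{uu}=-\frac12\mathcal D+\frac12F\cdot F$. With a suitable orientation, the supergravity equations become

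$$
df_A=\delta f_A=0,\qquad d\omega=0,\qquad \omega=*\omega,
\tag{4}
$$

$$
\mathcal D=P_0-\frac{|\tau'|^2}{\tau_2^2},\qquad
P_0=F\cdot F-M_{ab}f^a\cdot f^b-\tfrac12\,\omega\cdot\omega .
\tag{5}
$$

To examine the higher order terms we need the following fact.

**Lemma 1.** Let $\alpha,\beta$ be closed and co-closed forms on Euclidean space.

(i) A rotation covariant form that is linear in $\partial^m\alpha$, with $m\ge1$, vanishes.

(ii) A rotation invariant scalar that is bilinear in $\partial^m\alpha$ and $\partial^{m'}\beta$ vanishes unless $m=m'$. In that case it is a combination of $\Delta^m(\alpha\cdot\beta)$ and $\Delta^m({*\alpha}\cdot\beta)$, whenever the form degrees allow these products.

*Proof.* If a term contains an $\epsilon$, write $\alpha=\pm*(*\alpha)$ and expand the product of the two $\epsilon$'s in Kronecker deltas. Since $*\alpha$ is also closed and co-closed, we may assume that no $\epsilon$ occurs. A contraction inside one factor vanishes, because $\delta\alpha=0$ and $\Delta\alpha=0$.

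In (i), all indices of $\partial^m\alpha$ are therefore free and antisymmetrized. The result vanishes since $d\alpha=0$.

In (ii), every index of one factor is contracted with the other factor. By symmetry, at most one derivative index of each factor can meet a form index of the other. If this happens for exactly one factor, the term contains $d\alpha$ or $d\beta$ and vanishes. If it happens for both, the two forms have the same degree $p$, and $d\alpha=0$ gives

$$
p\,\partial_i\alpha_{kI}\,\partial_k\beta_{iI}=\partial_k\alpha_{iI}\,\partial_k\beta_{iI},
$$

where $I$ denotes the other form indices. The same identity holds with further derivatives on both factors. Every term is thus a multiple of $\partial^m\alpha\cdot\partial^m\beta=2^{-m}\Delta^m(\alpha\cdot\beta)$. ∎

**Theorem 1.** For any corrections (2) there are functions $b_n^{AB}(\tau)$ and $c_n(\tau)$, depending only on the corrections, with the following property. If (3) solves the supergravity equations with $K=K_0$, then it solves (2) to all orders with

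$$
K=K_0+\sum_{n\ge1}\alpha'^n\Delta^{n-1}P_n,\qquad
P_n=b_n^{AB}\,f_A\cdot f_B+c_n\,\omega\cdot\omega,
\tag{6}
$$

and with all other fields unchanged.

*Proof.* Assume (4), leave $K$ arbitrary, and let $T$ be one of the $\mathcal E^{(n)}$ with $n\ge1$. Since $\det g=-1$, the coordinate components of $T$ are polynomials in $K,W,f^a,\omega$, their derivatives and the derivatives of $\tau$. The coefficients depend on $\tau$.

The boost $(u,v)\to(tu,v/t)$ maps the family (3) to itself. Give $K$ weight two, and give $W,f^a,\omega$ and $\partial_u$ weight one. By covariance, a component with $r$ lower indices $u$ and $s$ lower indices $v$ has weight $r-s$. There are no monomials of negative weight. A component of weight zero depends on $\tau$ alone, so it has its flat space value, which is zero. Only the components $T_{ui_1\dots i_q}$ of weight one remain, together with $T_{uu}$ in the Einstein equation.

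The shift $v\to v+\psi(u,x)$ is a gauge transformation of the potential $\frac12K\,du+W$. It changes the remaining components by components of weight at most zero, so it leaves them invariant. They therefore contain $K$ and $W$ only through the field strengths $F$ and $J$, of weights one and two. They are also covariant under constant rotations of the $x^i$.

A component of weight one has dimension at least three. It is linear in $\partial^mf_A$ or $\partial^m\omega$ with $m\ge2$, and vanishes by Lemma 1(i).

The component $T_{uu}$ has dimension at least four, which excludes $\tau''$ and products of two first derivatives of $\tau$. Terms linear in $\partial_u\partial^mf_A$ or $\partial_u\partial^m\omega$ vanish by Lemma 1(i). So do products of $\tau'$ or $\bar\tau'$ with one transverse form. Since $\partial_iJ_j-\partial_jJ_i=-\partial_uF_{ij}$, the only further scalar linear in $J$ is $\Delta^n\mathcal D$. The bilinear terms are given by Lemma 1(ii). Hence

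$$
-2\,\mathcal E^{(n)}_{uu}=a_n(\tau)\,\Delta^n\mathcal D-\Delta^nQ_n ,
$$

where $Q_n$ is a combination of $f_A\cdot f_B$ and $\omega\cdot\omega$ with coefficients depending on $\tau$. With $a_0=1$ and $Q_0=P_0$, the whole system (2) reduces to

$$
\sum_{n\ge0}a_n(\alpha'\Delta)^n\,\mathcal D=\sum_{n\ge0}(\alpha'\Delta)^nQ_n-\frac{|\tau'|^2}{\tau_2^2}.
$$

Define $P_n$ by the formal series $\sum P_nz^n=\big(\sum Q_nz^n\big)\big/\big(\sum a_nz^n\big)$. As $\tau$ does not depend on $x$, the last equation is equivalent to

$$
\mathcal D=\sum_{n\ge0}(\alpha'\Delta)^nP_n-\frac{|\tau'|^2}{\tau_2^2}.
$$

Since $\mathcal D=\Delta K-2\partial_u\partial_iW_i$, this is solved by (6). ∎

For transversally constant field strengths, the shift in (6) is a function of $u$ and can be absorbed in $v$. This is the case studied in [1].

The proof does not depend on the number of dimensions or on the degrees of the forms. It applies to any theory of gravity, scalars and abelian forms, without a potential, whose leading equations have the structure described above. Then $P_n$ is a combination of inner products of the transverse forms and their duals. In particular, the corrections to the general K-model noted in [4] amount to a local redefinition of $K$.

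## 3. Type IIB Backgrounds with Vanishing Invariants and Ramond-Ramond Fields

We now drop the null Killing vector. A solution of the supergravity equations will be called *VSI* if every covariant scalar of positive degree vanishes on it. To describe these solutions, put $y=x^1$ and consider, for $\kappa=0$ or $1$,

$$
ds^2=2\,du\Big[dv+\Big(\frac{\kappa v^2}{2y^2}+vh+\frac K2\Big)du+W_i\,dx^i-\frac{2\kappa v}{y}\,dy\Big]+dx^idx^i .
\tag{7}
$$

Here $h,K,W$ depend on $(u,x)$, and $\tau,H^a,F_5$ are as in (3). The K-models are the case $\kappa=h=0$.

We use the classification of [13,14]. A Lorentzian metric with vanishing curvature invariants has locally the form (7), at least on a dense open set. Moreover, its Riemann tensor has only components of negative boost weight with respect to $\ell=\partial_v$.

**Proposition.** A solution of type IIB supergravity is VSI if and only if its metric has vanishing curvature invariants. Every solution of the form (7), with the matter fields of (3), is VSI.

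*Proof.* Suppose the metric has vanishing invariants, and take a null frame $\ell,n,m_i$ with $g(\ell,n)=1$. By (1), $R_{\ell\ell}$ is a sum of squares. Its vanishing gives $\ell(\tau)=H^a_{\ell ij}=F_{\ell ijkl}=0$. Then

$$
0=R_{\ell n}=-\tfrac38M_{ab}H^a_{\ell ni}H^b_{\ell ni}-\tfrac1{48}M_{ab}H^a_{ijk}H^b_{ijk}-\tfrac1{24}F_{\ell nijk}F_{\ell nijk}.
$$

These components also vanish, and so does $F_{ijklm}$ by self-duality. Now $R_{ii}=0$ gives $m_i(\tau)=0$. Thus $\tau=\tau(u)$, $H^a=du\wedge f^a$ and $F_5=du\wedge\omega$. The Bianchi identities make $f^a$ and $\omega$ independent of $v$.

It remains to show that such a configuration is VSI; the boost limit we use also appears in [10]. Constant shifts of $u$ and $v$ preserve the family, so consider a point with $u=v=0$. Pull the fields back by $(u,v)\to(tu,v/t)$. As $t\to0$, the functions $h,K,W,f^a,\omega$ tend to zero with all their derivatives, and $\tau$ tends to a constant.

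The limiting metric is flat. For $\kappa=1$ this is seen by putting $v=y^2V$, which gives the cone $y^2(2\,du\,dV+V^2du^2)+dy^2$ over two-dimensional de Sitter space, times $\mathbb R^7$. Every $\nabla^m\Psi$ at the chosen point therefore tends to zero under the boost. So it has only components of negative boost weight, and all covariant scalars vanish. Continuity extends this from the dense open set. The converse is immediate. ∎

As an example with R-R flux, take $\kappa=1$, $h=W=0$, constant $\tau$, and arbitrary $f^a(u)$ and $\omega(u)=*\omega(u)$. Then $R_{uu}=-\frac12y\,\Delta(K/y)$, and all supergravity equations are solved by

$$
K=-\big(M_{ab}f^a\cdot f^b+\tfrac12\,\omega\cdot\omega\big)\,y^2\ln y .
$$

Here $\partial_v$ is not a Killing vector. Further solutions are given in [9].

We turn to the higher order terms. Hervik's alignment theorem [14] states that if all polynomial invariants of a finite set of Lorentzian tensors vanish, then in some null frame these tensors all have only components of negative boost weight. On a VSI solution, a term of degree $k$ therefore has boost weight at most $-k$. The components of a form have boost weight at least $-1$, and those of a rank two tensor at least $-2$. This gives:

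**Lemma 2.** On a VSI solution, covariant forms of degree at least two vanish, and covariant rank two tensors of degree at least three vanish.

It remains to control the terms of degree one and two. Let $U_m(\Psi)$ be the space of values of $\partial^m\Psi$ at a point that are allowed by the linearized Bianchi identities and field equations in flat space. The Bianchi identities impose a Young symmetry, and the field equations make the tensor traceless. So $U_m(\Psi)$ is an irreducible representation of the Lorentz algebra [15], with the following highest weight $\lambda$.

| $\Psi$ | highest weight of $U_m(\Psi)$ |
|---|---|
| $d\chi,\ d\phi$ | $(m+1,0,0,0,0)$ |
| $H^a$ | $(m+1,1,1,0,0)$ |
| $F_5$ | $(m+1,1,1,1,\pm1)$, the sign being fixed by the chirality |
| Riemann | $(m+2,2,0,0,0)$ |

In every case $\lambda_1$ is the dimension of $\nabla^m\Psi$, and $\lambda_2\le2$.

Let $\Pi$ be a Lorentz covariant projection onto $U_m(\Psi)$. On any supergravity solution,

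$$
\nabla^m\Psi=\Pi\nabla^m\Psi+(\text{terms of degree}\ge2).
\tag{8}
$$

Indeed, the conditions defining $U_m$ are linear, and by complete reducibility $(1-\Pi)T$ is a covariant linear function of the amounts by which $T$ violates them. For $T=\nabla^m\Psi$ these amounts are commutators of covariant derivatives, or derivatives of the non-linear terms in the supergravity equations. Both have degree at least two.

Let $S$ be the space of symmetric rank two tensors. Neither $S$ nor the forms contain an irreducible representation with $\lambda_1\ge3$. Schur's lemma and (8) then give the following.

**(L)** In a covariant form or symmetric tensor of dimension at least three, the terms of degree one equal terms of higher degree on any supergravity solution.

The next lemma deals with degree two. For $T\in U_m$, let $T_\rho\in U_{m-1}$ be obtained by fixing one derivative index to be $\rho$.

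**Lemma 3.** Let $B:U_m(\Psi)\otimes U_{m'}(\Psi')\to S$ be a non-zero Lorentz covariant map, and suppose the highest weights satisfy $\lambda_1+\lambda_1'\ge7$. Then $m,m'\ge1$, and

$$
B(T,T')=B^-(T_\rho,T'^{\rho})
\tag{9}
$$

for some Lorentz covariant map $B^-:U_{m-1}(\Psi)\otimes U_{m'-1}(\Psi')\to S$.

*Proof.* We complexify, and show that $B^-\mapsto B$ is an injective map between spaces of equal dimension.

Let $e_1,\dots,e_5$ be the raising operators of the simple roots $r_1,\dots,r_5$ of $so(10)$. We normalize so that $\langle\nu,r_1\rangle=\nu_1-\nu_2$. Let $\lambda^*$ be the highest weight of the dual representation, which is $\lambda$ with the sign of $\lambda_5$ reversed. The number of independent maps $B$ is the multiplicity of $\lambda'$ in $\lambda^*\otimes S$. By the formula of Kostant and of Parthasarathy, Ranga Rao and Varadarajan [16], this equals

$$
\dim\big\{\,s\in S\ \text{of weight }\lambda'-\lambda^*:\ e_i^{\langle\lambda^*,r_i\rangle+1}s=0,\ \ i=1,\dots,5\,\big\}.
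\tag{10}
$$

Every weight $\nu$ of $S$ satisfies $|\nu_1|\le2$ and $\nu_1-\nu_2\le2$. So $B\ne0$ requires $|\lambda_1-\lambda_1'|\le2$. Hence $\lambda_1,\lambda'_1\ge3$, and $m,m'\ge1$.

Passing from $(m,m')$ to $(m-1,m'-1)$ lowers $\lambda_1$ and $\lambda_1'$ by one. This changes neither the weight $\lambda'-\lambda^*$ nor the conditions with $i\ge2$ in (10). For $i=1$, the vector $e_1^{\lambda_1-\lambda_2+1}s$ has a weight $\nu$ with

$$
\nu_1-\nu_2=(\lambda_1+\lambda_1')-(\lambda_2+\lambda_2')+2 .
$$

This is at least $5$ for $(m,m')$ and at least $3$ for $(m-1,m'-1)$. In both cases it exceeds $2$, so the condition with $i=1$ holds automatically. The two dimensions are therefore equal.

For injectivity, note that the highest weight vector of $U_m$ is $t_m=k^{\otimes m}\otimes t_0$. Here $k$ is the null highest weight vector of the vector representation. For $\gamma,\gamma'\in SO(10,\mathbb C)$, formula (9) gives

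$$
B(\gamma t_m,\gamma't'_{m'})=(\gamma k\cdot\gamma'k)\;B^-(\gamma t_{m-1},\gamma't'_{m'-1}).
$$

The factor $\gamma k\cdot\gamma'k$ is non-zero on a dense set. If $B=0$, then $B^-$ vanishes on the product of the two orbits. By irreducibility these orbits span $U_{m-1}(\Psi)$ and $U_{m'-1}(\Psi')$, so $B^-=0$. ∎

We can now prove the main result.

**Theorem 2.** For any corrections (2) there are covariant symmetric tensors $Y_n$, of degree two and dimension $2n$, such that after the redefinition

$$
g_{\mu\nu}\ \to\ g_{\mu\nu}+\sum_{n\ge3}\alpha'^n\,Y_{n\,\mu\nu}
\tag{11}
$$

all corrections of order $\alpha'^3$ and higher vanish on every VSI solution. The $Y_n$ do not depend on the solution, and the corrections of order $\alpha'$ and $\alpha'^2$ are unchanged.

*Proof.* Substituting (11) in (2) and expanding gives new equations of the form (2). In every equation except the Einstein equation, each correction is a form of dimension at least three. It vanishes on VSI solutions by (L) and Lemma 2.

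Next let $Z$ be any covariant symmetric tensor of dimension at least seven. By (L), (8) and Lemma 2, on VSI solutions it is a finite sum

$$
Z=\sum c(\tau)\,B\big(\Pi\nabla^m\Psi,\ \Pi\nabla^{m'}\Psi'\big),
$$

with maps $B$ to which Lemma 3 applies. Define

$$
Y=\sum c(\tau)\,B^-\big(\Pi\nabla^{m-1}\Psi,\ \Pi\nabla^{m'-1}\Psi'\big),
$$

and compute $\Box Y$. A derivative of $c(\tau)$ raises the degree to three. If both derivatives act on one factor, the degree is again at least three, by (8) and the tracelessness of $U_{m+1}$. The terms with one derivative on each factor give $2Z$ up to degree three, by (8) and (9). Lemma 2 then yields

$$
\Box Y=2Z\quad\text{on every VSI solution.}
\tag{12}
$$

Now consider the first variation of the Einstein equation under $\delta g=Y$. The Ricci tensor varies by

$$
\delta R_{\mu\nu}=-\tfrac12\Box Y_{\mu\nu}+\nabla_{(\mu}\nabla^\rho Y_{\nu)\rho}-\tfrac12\nabla_\mu\nabla_\nu Y^\rho{}_\rho+(\text{Riemann}\times Y).
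$$

The divergence and the trace of $Y$ are forms of degree at least two, so they vanish identically on a VSI solution. The last term has degree at least three, and so does the variation of the right side of (1). The variation of the Einstein equation is therefore $-\frac12\Box Y$, which equals $-Z$ by (12).

We choose the $Y_n$ inductively. The term of order $\alpha'^n$ in the redefined Einstein equation is $Z_n$ plus the first variation under $\delta g=Y_n$. Here $Z_n$ is a covariant tensor determined by the original corrections and by the $Y_k$ with $k<n$. For $n\ge3$ its dimension is $2n+2\ge8$. Taking $Y_n$ to be the tensor $Y$ constructed from $Z=Z_n$ cancels it on all VSI solutions. ∎

In type IIB string theory there are no corrections of order $\alpha'$ or $\alpha'^2$ [12]. Combining this with the Proposition, we obtain:

**Corollary.** There is a covariant scheme in which every solution of type IIB supergravity whose Einstein frame metric has vanishing curvature invariants solves the local string field equations to all orders in $\alpha'$.

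This class is preserved by $SL(2,R)$. The solution generating transformation of [1] thus maps exact backgrounds to exact backgrounds, although the corrections break this symmetry. The proof of Theorem 2 also applies to massless type IIA and to eleven-dimensional supergravity, where $\lambda_1$ is again the dimension and $\lambda_2\le2$.

Neither of the two lowest orders can be included in Theorem 2.

- **Order $\alpha'$.** Take the Ricci-flat K-model with $W=x^1(x^2dx^3-x^3dx^2)$. The Gauss-Bonnet correction has $uu$ component proportional to $\partial_iF_{jk}\partial_iF_{jk}\ne0$. Every covariant symmetric tensor of dimension two vanishes on this background, so no covariant redefinition removes the correction. It is absorbed instead by the non-covariant term $F\cdot F$ in (6).
- **Order $\alpha'^2$.** Take $\mathbb R^6$ times a four-dimensional Ricci-flat metric of type III with $\kappa=1$. The tensor $\nabla_\mu C_{\rho\sigma\alpha\beta}\nabla_\nu C^{\rho\sigma\alpha\beta}$ is conserved and generically non-zero [10]. The only candidate for $Y_2$ is a multiple of $C_{\mu\rho\sigma\alpha}C_\nu{}^{\rho\sigma\alpha}$, which vanishes in four dimensions when the invariants do.

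Redefining the matter fields does not help in either case, since the right side of (1) is quadratic in field strengths that vanish on these backgrounds.

The same counting bears on the question of supersymmetry raised in [1]. Suppose the corrected supersymmetry variations are covariant in the above sense, with coefficients in the Clifford algebra. Let $\eta$ be a supergravity Killing spinor of a background (7) with $\Gamma^u\eta=0$. After the leading equation is used to eliminate derivatives of $\eta$, the corrections to the gravitino and dilatino variations are $N_\mu\eta$ and $N\eta$, of dimension at least three.

The coefficients $N_\mu$ and $N$ take values in representations with $\lambda_1\le2$, so the argument for (L) removes their terms of degree one. Then $N=0$ by Lemma 2. The coefficient $N_\mu$ can only have boost weight $-2$, so it contains the factor $\Gamma^u$ and annihilates $\eta$. These supersymmetries are therefore unbroken to all orders.

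Finally we show that the VSI class is the limit of arguments based on the vanishing of high degree terms. For a single form field, the necessity of VSI when all corrections are allowed was shown in [11].

**Theorem 3.** A supergravity solution is VSI if and only if, for every covariant scalar $I$ of positive degree, the metric variation of $\int\sqrt{-g}\,I^N$ vanishes on it for infinitely many positive integers $N$.

*Proof.* The variation has degree at least $N-1$. On a VSI solution it vanishes for $N\ge4$, by Lemma 2.

Conversely, write $\delta I=\sum_k\mathcal P^{\mu\nu\rho_1\dots\rho_k}\nabla_{\rho_1}\cdots\nabla_{\rho_k}\delta g_{\mu\nu}$. The variation is

$$
\mathcal E_N^{\mu\nu}=\tfrac12I^Ng^{\mu\nu}+N\sum_k(-1)^k\nabla_{\rho_k}\cdots\nabla_{\rho_1}\big(I^{N-1}\mathcal P^{\mu\nu\rho_1\dots\rho_k}\big).
$$

At a point where $I\ne0$, the tensor $I^{-N}\mathcal E^{\mu\nu}_N$ is a polynomial in $N$ with constant term $\frac12g^{\mu\nu}$. It can vanish for only finitely many $N$. Hence $I=0$ everywhere. ∎

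## 4. Conclusions

We have shown that all type IIB supergravity solutions with vanishing curvature invariants are exact in one covariant scheme. The restrictions of [1] are removed. The field strengths may depend on the transverse coordinates, the five-form may be present, and the couplings $A$ and $\bar A$ are independent. The background need not be an $SL(2,R)$ image of an NS-NS solution, nor have a null Killing vector. For K-models, equation (6) gives the all-order solution for arbitrary corrections.

These results concern the local terms in the field equations, treated as a formal series. They say nothing about the non-local terms produced by loops of massless fields. We have also not treated Killing spinors with $\Gamma^u\eta\ne0$.

Theorem 3 does not prevent backgrounds with non-zero invariants from being exact. It shows that their exactness must come from special properties of the string corrections or from further redefinitions. Waves with null fluxes on $AdS_5\times S^5$ are a natural next case, since the boost weight counting of Section 2 has an analogue there.
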